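\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\title{Relaxation and mixing times for reversible exclusion processes on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

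\begin{document}
\maketitle

\begin{abstract}
We study the exclusion process on a finite graph with jump rates which are reversible, but not necessarily symmetric. We show that its spectral gap is comparable to that of a single random walk, which moves in the potential folded at the Fermi level. The constants depend only on the ellipticity of the rates and on the mean energy range over which the density fluctuates. This extends, up to constants, the exclusion case of Aldous' spectral gap identity. Under ellipticity alone, it determines the relaxation and mixing times up to a polynomial factor. For bounded potentials and positive density, we prove an analogue of Oliveira's mixing time bound, as asked for by Schmid. For the segment in Sinai's recurrent random environment, we identify the limit law of the logarithm of the mixing time.
\end{abstract}

\noindent\textbf{Keywords:} Exclusion process, spectral gap, mixing time, random environment\\
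\textbf{AMS subject classification:} 60K35, 60K37, 60J27

\section{Introduction}

In the exclusion process, particles attempt to follow independent random walks on a graph, and every jump onto an occupied site is cancelled. A basic problem is to decide how much this interaction delays the convergence to equilibrium. For symmetric jump rates, the delay is small. Caputo, Liggett and Richthammer \cite{CLR} proved Aldous' conjecture, by which the spectral gap equals that of one particle. Oliveira \cite{Oliveira} showed that the mixing time exceeds that of one particle by at most a logarithmic factor. We refer to \cite{LPW} for background on these notions.

When the rates are only reversible, the particles move in a potential landscape and both statements fail. Schmid \cite{Schmid} proved this for the mixing time on a segment in random environment, and asked whether some relation to a single particle survives. In this paper, we identify a random walk which governs the exclusion process for reversible rates on general graphs. It is in general not the walk performed by the particles, and it depends on their number.

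\subsection{The model}

Let $V$ be a set of $N\geq 2$ sites, and let $q(x,y)$, $x\neq y$, be the jump rates of an irreducible reversible random walk on $V$. Thus there are \textbf{weights} $w_x>0$ such that the \textbf{conductances} $c(x,y):=w_xq(x,y)$ are symmetric. Pairs with $c(x,y)>0$ are called edges. For $K\geq 2$, we say that the rates are \textbf{$K$-elliptic} if
\begin{equation}\label{elliptic}
q(x,y)\leq Kq(y,x)\quad\text{for all }x\neq y ,
\end{equation}
or equivalently, if $w_y\leq Kw_x$ along every edge. There is no restriction on the degrees or on the size of the rates.

For $1\leq k\leq N-1$, let $\Omega_k$ be the set of $k$-element subsets of $V$, which we identify with their indicator functions. The \textbf{exclusion process} with $k$ particles has the generator
\[
\mathcal{L}f(\eta)=\sum_{x\neq y}q(x,y)\,\eta(x)(1-\eta(y))\left[f(\eta^{x,y})-f(\eta)\right],
\]
where $\eta^{x,y}$ is $\eta$ with the contents of $x$ and $y$ exchanged. It is reversible for
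\[
\pi(\eta)=\frac{w^\eta}{Z},\qquad w^\eta:=\prod_{x\in\eta}w_x .
\]
We write $\lambda_k$ for its \textbf{spectral gap}, so that $\lambda_1$ is the gap of the random walk. The \textbf{relaxation time} is $\trel=1/\lambda_k$. The \textbf{mixing time} $\tmix$ is the first time at which the total-variation distance to $\pi$ is at most $1/4$ for all initial states. We have
\begin{equation}\label{relmix}
\trel\log 2\leq\tmix\leq\trel\log\big(4/\min_\eta\pi(\eta)\big),
\end{equation}
see \cite[Chapters 12 and 20]{LPW}. The \textbf{constant speed model} on a weighted graph is the special case where $w_x$ is proportional to $\sum_yc(x,y)$.

\subsection{Main results}

The weights are determined up to a common factor. We fix it by requiring that
\begin{equation}\label{fermi}
\sum_{x\in V}p_x=k,\qquad\text{where }p_x:=\frac{w_x}{1+w_x}.
\end{equation}
If $w_x=e^{\mu-W(x)}$ for a potential $W$, then \eqref{fermi} says that $\mu$ is the \textbf{Fermi level}. Set
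\[
\chi_x:=p_x(1-p_x),\qquad \hat c(x,y):=q(x,y)p_x(1-p_y)=\frac{c(x,y)}{(1+w_x)(1+w_y)} .
\]
The \textbf{folded walk} jumps from $x$ to $y$ at rate $\hat c(x,y)/\chi_x$. We denote its spectral gap by $\gamma_k$. Its reversible measure $\chi_x$ is within a factor $4$ of $e^{-|W(x)-\mu|}$, which explains the name. For symmetric rates, it is the original walk.

Let $\chi:=\sum_x\chi_x$ and $\chi_*:=\max_x\chi_x$, and define the \textbf{spread}
\[
M:=\sum_{x\in V}\frac{\chi_x}{\chi}\log\frac{\chi_*}{\chi_x}.
\]
Up to an error of $\log 4$, this is the average of $|W-\mu|-\min|W-\mu|$ under the stationary law of the folded walk. Jensen's inequality gives
\begin{equation}\label{spread}
M\leq\log\frac{N\chi_*}{\chi}\leq\log N\qquad\text{and}\qquad M\leq 2\log\Big(\frac1\chi\sum_x\sqrt{\chi_x\chi_*}\Big).
\end{equation}
So $M$ is bounded if a positive fraction of the sites has energy within bounded distance of the Fermi level. It is also bounded if the number of sites with $\chi_x\geq e^{-j}\chi_*$, relative to its value at some fixed $j$, grows at most like $e^{j/3}$. The potential itself may be unbounded.

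\begin{theorem}\label{main}
For every $K\geq2$ there is a constant $C=C(K)$ such that for all $K$-elliptic reversible rates and all $1\leq k\leq N-1$,
\begin{equation}\label{maineq}
e^{-C(1+M)}\,\gamma_k\leq\lambda_k\leq C\,\gamma_k .
\end{equation}
In particular, whatever the spread, $N^{-C}\leq\gamma_k\,\tmix\leq N^{C}$.
\end{theorem}

\begin{remark}\label{example}
One cannot replace $\gamma_k$ by the gap of one particle or of one hole. On the cycle $\Z/4n\Z$, consider the constant speed walk which steps towards $0$ with probability $2/3$, and symmetrically at $0$ and $2n$. Then $\lambda_1$ and $\lambda_{N-1}$ are of order one. For $k=2n$, the folded potential has two wells at $\pm n$, and Theorem \ref{main} shows that $\lambda_k$ is of order $2^{-n}$. The dependence on $K$ cannot be dropped either. On two sites with rates $q$ and $q'$, we have $\lambda_1=q+q'$ and $\gamma_1=2\sqrt{qq'}$.
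\end{remark}

For bounded potentials, we also control the mixing time up to logarithmic factors.

\begin{theorem}\label{bounded}
Suppose that $w_x\leq Lw_y$ for all $x,y\in V$. There is a constant $C=C(L)$ such that $\lambda_1/C\leq\lambda_k\leq C\lambda_1$ for all $1\leq k\leq N-1$, and
\[
\tmix\leq\frac{C}{\lambda_1}\,\log(N)\,\log\Big(\frac{N^2}{k(N-k)}\Big).
\]
\end{theorem}

When $k/N$ is bounded away from $0$ and $1$, as assumed in \cite{Schmid}, the last factor is bounded. By \eqref{relmix}, Oliveira's bound then holds for the constant speed model on every weighted graph whose weighted degrees are comparable. Together, Theorem \ref{main}, Remark \ref{example} and Theorem \ref{bounded} form our answer to the last question in \cite[Section 1.5]{Schmid}.

Finally, let $V=\{1,\dots,N\}$, $q(x,x+1)=\omega(x)$ and $q(x,x-1)=1-\omega(x)$. We take the $\omega(x)$ i.i.d.\ under $\P$ and bounded away from $0$ and $1$, and set $\rho_x:=(1-\omega(x))/\omega(x)$. The \textbf{depth} of a function $\phi$ on a discrete or continuous interval is
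\[
\cH(\phi):=\max_{x\leq y\leq z}\big[\phi(y)-\max(\phi(x),\phi(z))\big].
\]
Let $\beta$ be a standard Brownian motion on $[0,1]$. For $\alpha\in[0,1]$, let $b_\alpha$ be the unique level in $[\min\beta,\max\beta]$ below which $\beta$ spends time $\alpha$.

\begin{theorem}\label{segment}
Consider the exclusion process on the segment with $k=k(N)$ particles, where $1\leq k\leq N-1$.
\begin{itemize}
\item[(i)] \textbf{Recurrent case}: Assume that $\E[\log\rho_1]=0$, that $\sigma^2:=\E[\log^2\rho_1]>0$ and that $k/N\to\alpha\in[0,1]$. Then in distribution,
\[
\frac{\log\tmix}{\sigma\sqrt N}\longrightarrow\cH\big(|\beta-b_\alpha|\big),
\]
and the same holds for $\trel$.
\item[(ii)] \textbf{Transient case}: Assume that $\E[\log\rho_1]<0$ and that $\E[\rho_1^\kappa]=1$ for some $\kappa>0$. Then $\log\trel/\log N\to1/\kappa$ in probability.
\end{itemize}
\end{theorem}

\subsection{Related work}

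For symmetric rates, the proof of $\lambda_k=\lambda_1$ in \cite{CLR} rests on the octopus inequality. This inequality was later used by Chen \cite{Chen} for a moving particle lemma, and by Alon and Kozma \cite{AK} for comparisons with the complete graph. Oliveira's bound was improved by Hermon and Pymar \cite{HP}. Recently, Hermon, Kozma and Salez \cite{HKS} proved cutoff under a heat kernel condition, and Alon \cite{Alon} bounded the mixing time on all weighted graphs in terms of $\lambda_1$. All of these results concern the uniform stationary distribution. For the zero-range process, where particles do not block each other, a comparison with the mean-field model is due to Hermon and Salez \cite{HS}.

For non-uniform weights, the sharp results that we know of concern particular geometries. For bounded site disorder, Caputo \cite{Caputo} treated the complete graph. Boxes of $\Z^d$ then follow from the moving particle lemma of Quastel and Yau, see \cite[Section 5]{Quastel}. Linear potentials were studied by Caputo and Martinelli \cite{CM} on layered graphs, and by Labb\'e and Lacoin \cite{LL} on the segment.

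On the segment in random environment, Gantert and Kochler \cite{GK} analyzed one particle. Schmid \cite{Schmid} considered a positive density in the ballistic regime. Lacoin and Yang \cite{LY} proved polynomial upper and lower bounds on the mixing time in the transient regime, and left the recurrent regime aside. The role of particle--hole symmetry at a barrier was described heuristically by Juh\'asz, Santen and Igl\'oi \cite{JSI}.

The conductances $\hat c$ are those of the resistor network which Miller and Abrahams \cite{MA} derived for hopping conduction in a mean-field approximation, see also \cite{Faggionato}. Theorem \ref{main} gives conditions under which this approximation predicts the correct order of the relaxation time.

\subsection{Outline of the paper}

In Section \ref{sec:octopus}, we extend the octopus inequality to non-uniform weights. Section \ref{sec:upper} contains the upper bound in \eqref{maineq}. Theorem \ref{bounded} is shown in Section \ref{sec:bounded}. The lower bound in \eqref{maineq}, which is the main part of the paper, is proved in Section \ref{sec:lower}. We deduce Theorem \ref{segment} in Section \ref{sec:segment}.

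\subsection{Open problems}

We do not know whether the loss in the spread is real.

\begin{conjecture}
For $K$-elliptic rates, $\lambda_k\geq\gamma_k/C$ with $C$ depending only on $K$.
\end{conjecture}

For the mixing time, a polynomial factor in Theorem \ref{main} is unavoidable. Indeed, $\gamma_k\tmix$ is of order $N$ on the segment with a constant bias, see \cite{LL}. In the recurrent case, our estimate is too coarse to settle the following.

\begin{question}
With what probability does cutoff occur in Sinai's environment?
\end{question}

\section{Octopus inequality for non-uniform weights}\label{sec:octopus}

\subsection{Canonical measures and networks}

For $U\subseteq V$, let $\pi_{U,j}$ be the probability measure proportional to $w^\eta$ on the $j$-element subsets of $U$. We use two classical facts.
\begin{itemize}
\item[(F1)] There is a coupling in which a sample of $\pi_{U,j}$ is contained in a sample of $\pi_{U,j+1}$, see \cite{Efron}.
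\item[(F2)] A sum of independent Bernoulli variables has a log-concave law. If its mean is an integer, then the mean is a most likely value, see \cite{Darroch}.
\end{itemize}
Let $\eta,\eta'$ be independent samples of $\pi_{U,j}$ with symmetric difference $\Delta$. Given $\Delta$ and $\eta\cap\eta'$, the set $\eta\cap\Delta$ is a uniformly chosen half of $\Delta$. Hence for $x\neq y$,
\begin{equation}\label{cov}
\Cov(\eta(x),\eta(y))=-\frac12\,E\left[\frac{\ind\{x,y\in\Delta\}}{|\Delta|-1}\right]\leq0 .
\end{equation}
Since the rows of the covariance matrix sum to zero, every $g\colon U\to\mathbb R$ satisfies
\begin{equation}\label{linear}
\Var\Big(\sum_{x\in\eta}g(x)\Big)=\sum_{\{x,y\}}|\Cov(\eta(x),\eta(y))|\,(g(x)-g(y))^2\leq2\sum_xg(x)^2\Var(\eta(x)).
\end{equation}

A \textbf{network} on $U$ is a symmetric function $a\geq0$ on pairs of distinct sites of $U$. For masses $m_x>0$, we set
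\[
\gamma(a,m):=\inf_{g\text{ non-constant}}\frac{\sum_{\{x,y\}}a(x,y)(g(x)-g(y))^2}{\min_{t}\sum_xm_x(g(x)-t)^2}.
\]
Thus $\lambda_1=\gamma(c,w)$ and $\gamma_k=\gamma(\hat c,(\chi_x))$. The \textbf{trace} $a^A$ on $A\subseteq U$ is the network in which the energy of a function on $A$ is the least $a$-energy of its extensions to $U$. In particular,
\begin{equation}\label{trace}
\gamma(a^A,m)\geq\gamma(a,m).
\end{equation}
The trace is obtained by removing the sites $z\notin A$ one at a time, in any order. Each removal adds $a(x,z)a(z,y)/\sum_ua(z,u)$ to $a(x,y)$, and isolated sites are simply deleted.

\subsection{Moving particles}

Write $\|\cdot\|$ for the norm of $L^2(\pi)$, $f^{x,y}(\eta):=f(\eta^{x,y})$ and $\zeta+x:=\zeta\cup\{x\}$. For $f\colon\Omega_k\to\mathbb R$, we define the \textbf{length} $\ell=\ell_f$ of a pair of sites by
\begin{equation}\label{length}
\ell(x,y)^2:=\frac1Z\sum_{\substack{|\zeta|=k-1\\ x,y\notin\zeta}}w^\zeta\big(f(\zeta+x)-f(\zeta+y)\big)^2=\frac{\|f^{x,y}-f\|^2}{w_x+w_y}.
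\end{equation}
For a network $a$, let $\cE_a(f):=\sum_{\{x,y\}}a(x,y)\ell(x,y)^2$. The Dirichlet form of the exclusion process is $\cE:=\cE_c$. If we condition on sites other than $x$ and $y$, then $\ell(x,y)^2$ is the average of its conditional versions.

The vacant sites form an exclusion process with rates $q(y,x)$ and weights $1/w_x$. This \textbf{particle--hole symmetry} preserves $\chi_x$, $\hat c$, $K$, $M$ and $\cE$. It replaces $c(x,y)$ by $c(x,y)/(w_xw_y)$ and $\ell(x,y)^2$ by $w_xw_y\ell(x,y)^2$.

\begin{proposition}\label{octopus}
Let $U\subseteq V$ and let $z\in U$ have minimal weight in $U$. Then for all $f$ and all numbers $a_x\geq0$, $x\in U\setminus\{z\}$,
\[
\sum_{\{x,y\}\subseteq U\setminus\{z\}}a_xa_y\,\ell(x,y)^2\leq\Big(\sum_xa_x\Big)\sum_xa_x\,\ell(z,x)^2 .
\]
\end{proposition}

\begin{proof}
For constant weights, this is the octopus inequality \cite[Theorem 2.3]{CLR}. In general, we may assume $U=V$ by conditioning on the other sites. Writing $w_u=w_z+(w_u-w_z)$ and expanding $w^\zeta$ in \eqref{length}, we obtain
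\[
\ell(x,y)^2=\sum_{S\not\ni x,y}t_S\,\ell_S(x,y)^2,\qquad t_S:=\frac{w_z^{k-1-|S|}}{Z}\prod_{u\in S}(w_u-w_z).
\]
Here $\ell_S(x,y)^2$ is the unweighted sum of $(f(\zeta+x)-f(\zeta+y))^2$ over the sets $\zeta\supseteq S$ in \eqref{length}. All $t_S$ are non-negative, and $t_S=0$ if $z\in S$. For each $S\not\ni z$, apply the inequality for constant weights to $f(S\cup\cdot)$ on $V\setminus S$. Then bound $\sum_{x\notin S}a_x$ by $\sum_xa_x$, multiply by $t_S$ and sum over $S$.
\end{proof}

Part (c) of the next lemma is a form of the moving particle lemma in \cite{Quastel}.

\begin{lemma}\label{moving}
Let $x_0,\dots,x_r$ be distinct sites and set $\ell_i:=\ell(x_{i-1},x_i)$.
\begin{itemize}
\item[(a)] If $a$ is a network on $U$, $A\subseteq U$, and no site of $U\setminus A$ is heavier than any site of $A$, then $\cE_{a^A}(f)\leq\cE_a(f)$.
\item[(b)] If $w_{x_i}\leq\min(w_{x_0},w_{x_r})$ for $0<i<r$, then $\ell(x_0,x_r)\leq\sum_i\ell_i$.
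\item[(c)] If $w_{x_i}\leq Lw_{x_j}$ for all $i,j$, then $\ell(x_0,x_r)\leq2L^3\sum_i\ell_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), remove the sites of $U\setminus A$ in order of increasing weight and apply Proposition \ref{octopus} at each step. For (b), apply (a) to the path with conductances $1/(\ell_i+\varepsilon)$ and let $\varepsilon\to0$.

For (c), we repeatedly delete an interior site which is at most as heavy as both of its neighbors in the sequence. By (b), this does not increase the total length. In the end, the weights first increase and then decrease, so $\log w$ has total variation at most $2\log L$ along the sequence.

Now exchange $x_0$ and $x_r$ by exchanging along the pairs number $1,\dots,r,r-1,\dots,1$. At every stage, the original content of an interior site $x_i$ sits at $x_i$ or at $x_{i-1}$. Taking the two endpoints into account, each stage is a bijection of $\Omega_k$ which changes $\pi$ by a factor of at most $L^4$. Hence $\|f^{x_0,x_r}-f\|\leq2L^2\sum_i\|f^{x_{i-1},x_i}-f\|$, and \eqref{length} gives the claim.
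\end{proof}

\section{Upper bound on the spectral gap}\label{sec:upper}

We use linear test functions. This requires a comparison of $\pi$ with the product measure $\nu$ with marginals $p_x$. Note that $\pi$ is $\nu$ conditioned on $|\eta|=k$.

\begin{lemma}\label{ensembles}
For $F\subseteq V$, the marginal of $\pi$ on $F$ is at most $2^{|F|}$ times that of $\nu$. Moreover, there is $C=C(K)$ such that $|\Cov_\pi(\eta(x),\eta(y))|\geq\chi_x\chi_y/(C\chi)$ for all $x\neq y$.
\end{lemma}

\begin{proof}
Let $\nu_j:=\nu(|\eta|=j)$. By \eqref{fermi} and (F2), $\nu_k=\max_j\nu_j$. The most likely configuration on $F$ has $\nu$-probability at least $2^{-|F|}$, so $\nu(|\eta\setminus F|=j)\leq2^{|F|}\nu_k$ for all $j$. This gives the first claim.

Next, we show that
\begin{equation}\label{nondegenerate}
\chi\geq\frac1{4K}\qquad\text{and}\qquad\nu_k\leq1-\frac1{4K}.
\end{equation}
If $\min w\leq1<\max w$, then by ellipticity some site has $w_y\in(1,K]$, and hence $\chi_y\geq1/(4K)$. Since $\nu_k\leq\max(p_y,1-p_y)\leq1-\chi_y$, both bounds follow. Otherwise, by particle--hole symmetry, we may assume $\max w\leq1$. Then $\chi\geq k/2$ and $k\nu_k\leq\nu_{k-1}\sum_xw_x\leq2k\nu_{k-1}$, so that $\nu_k\leq2/3$.

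Fix $x\neq y$, and set $a_j:=\nu(|\eta\setminus\{x,y\}|=j)$ and $\varepsilon:=1/(20K)$. We claim that $a_{k-1}\geq\varepsilon\nu_k$. Suppose that this fails. Since $\nu_k$ is a convex combination of $a_{k-2}$, $a_{k-1}$ and $a_k$, we may assume by particle--hole symmetry that $a_k\geq\nu_k$. Log-concavity then gives $a_{k-i}\leq\varepsilon^i$ for $i\geq1$. As $|\eta|$ has mean $k$ under $\nu$,
\[
1-\nu_k\leq2E_\nu[(k-|\eta|)_+]\leq2\sum_{i\geq1}i\varepsilon^i\leq4\varepsilon ,
\]
which contradicts \eqref{nondegenerate}.

In the setting of \eqref{cov}, let $G$ be the event that $x\in\eta\setminus\eta'$ and $y\in\eta'\setminus\eta$. Its probability is $\chi_x\chi_y(a_{k-1}/\nu_k)^2\geq\varepsilon^2\chi_x\chi_y$. The first claim, applied to two and to three sites, gives $E[|\Delta|\ind_G]\leq(32+128\chi)\chi_x\chi_y$. By Cauchy--Schwarz, $E[\ind_G/|\Delta|]\geq E[\ind_G]^2/E[|\Delta|\ind_G]$. Together with \eqref{cov} and \eqref{nondegenerate}, this proves the second claim.
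\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{maineq}]
Let $f(\eta)=\sum_{x\in\eta}g(x)$. By Lemma \ref{ensembles} and \eqref{linear},
\[
\cE(f)\leq4\sum_{\{x,y\}}\hat c(x,y)(g(x)-g(y))^2,\qquad\Var_\pi(f)\geq\frac1C\min_t\sum_x\chi_x(g(x)-t)^2 .
\]
It remains to optimize over $g$.
\end{proof}

\section{Mixing times for bounded potentials}\label{sec:bounded}

In this section, $C$ denotes universal constants. We write $\Ent_\pi(F):=\pi(F\log F)-\pi(F)\log\pi(F)$. Theorem \ref{bounded} will follow from two functional inequalities.

\begin{proposition}\label{functional}
Let $L\geq2$, suppose that $w_x\leq Lw_y$ for all $x,y\in V$, and let $a$ be a connected network on $V$. Then
\[
\Var_\pi(f)\leq CL^{11}\frac{\cE_a(f)}{\gamma(a,w)}.
\]
If $k\leq N/2$, then also $\Ent_\pi(f^2)\leq CL^{12}\log(N/k)\,\cE_a(f)/\gamma(a,w)$.
\end{proposition}

The statement does not change when $w$ is multiplied by a constant, so in its proof we take $1\leq w_x\leq L$. We will pin a random part of the particles such that the others become uniformly distributed. The free particles are allowed to jump over the pinned ones, which is reminiscent of the jump-over process in \cite{HKS}. We then show that these jumps are cheap on average.

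We start with the case of constant weights, for which we claim no novelty; compare \cite{Alon,HKS}.

\begin{lemma}\label{symmetric}
If $w\equiv1$ and $\gamma=\gamma(a,1)$, then $\Var_\pi(f)\leq\cE_a(f)/\gamma$. If moreover $k\leq N/2$, then $\Ent_\pi(f^2)\leq C\log(N/k)\,\cE_a(f)/\gamma$.
\end{lemma}

\begin{proof}
The first bound is the identity $\lambda_k=\lambda_1$ of \cite{CLR}. For the constant network $1/N$, the second is due to Lee and Yau \cite{LeeYau}. So it suffices to show that $\cE_{1/N}\leq16\,\cE_a/\gamma$.

Let $Q$ be the transition matrix at time $2/\gamma$ of the walk with rates $a$. By \cite[Proposition 3]{HKS}, $\cE_Q\leq(2/\gamma)\cE_a$. We decompose into irreducible representations of the symmetric group, see \cite[Theorem 2]{HKS}. It is then enough to consider functions $f$ on $\Omega_i$, $1\leq i\leq N/2$, such that $g_\zeta(x):=f(\zeta+x)\ind\{x\notin\zeta\}$ sums to zero for all $\zeta\in\Omega_{i-1}$. For such $f$,
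\[
|\Omega_i|\,\cE_Q(f)\geq\sum_\eta f(\eta)^2\sum_{x\in\eta,\,y\notin\eta}Q(x,y)-\sum_\zeta\langle g_\zeta,Qg_\zeta\rangle\geq\Big(\frac{1-e^{-2}}2-e^{-2}\Big)\,i\sum_\eta f(\eta)^2 .
\]
Thus $\cE_Q(f)\geq i\|f\|^2/4$. On the other hand, $\cE_{1/N}(f)\leq2i\|f\|^2$, because the total jump rate is at most $i$.
\end{proof}

Sample $\eta$ from $\pi$, and give each particle $x\in\eta$ an independent exponential clock of rate $\log w_x$. Let $S_t$ be the set of particles whose clock rings by time $t$, and let $\pi_t$ be the conditional law of $\eta$ given $(S_u)_{u\leq t}$. Under $\pi_t$, the set $\eta\setminus S_t$ has the canonical law on $V\setminus S_t$ with weights $w_x^{1-t}$. In particular, it is uniform for $t=1$.

This pinning is the negative-fields localization of Chen and Eldan \cite{CE}, which underlies the field dynamics of \cite{CFYZ}. The next lemma follows their argument, combined with entropic independence \cite{AJKPV,CGM}.

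\begin{lemma}\label{pinning}
We have $\Ent_\pi(F)\leq L\,E[\Ent_{\pi_1}(F)]$ for all $F\geq0$, and $\Var_\pi(f)\leq L\,E[\Var_{\pi_1}(f)]$ for all $f$.
\end{lemma}

\begin{proof}
We may assume $F>0$. Consider any canonical measure $\pi'$ with $j\geq1$ particles, and set $F_x:=\pi'(F\mid x\in\eta)$. The function $z\mapsto\pi'(z^\eta)^{1/j}$ is concave on the positive orthant by \cite{ML}. So it lies below its tangent plane $\frac1j\sum_x\pi'(x\in\eta)z_x$ at $z\equiv1$. For $z_x=F_x/\pi'(F)$, this gives $\pi'(z^\eta)\leq1$. The variational formula for the entropy now yields
\begin{equation}\label{entind}
\Ent_{\pi'}(F)\geq\pi'(F\log z^\eta)=\sum_x\pi'(x\in\eta)\,\psi(F_x,\pi'(F)),
\end{equation}
where $\psi(u,v):=u\log(u/v)-u+v\geq0$.

For $x\notin S_t$, the martingale $\pi_t(F)$ jumps to $\pi_t(F\mid x\in\eta)$ at rate $\pi_t(x\in\eta)\log w_x$. Between jumps, it is differentiable. Hence, by \eqref{entind},
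\begin{align*}
-\frac{d}{dt}E[\Ent_{\pi_t}(F)]&=E\sum_{x\notin S_t}\pi_t(x\in\eta)\log(w_x)\,\psi\big(\pi_t(F\mid x\in\eta),\pi_t(F)\big)\\
&\leq\log(L)\,E[\Ent_{\pi_t}(F)] .
\end{align*}
Integration gives the first claim. For the second, take $F=1+\varepsilon f$ and let $\varepsilon\to0$.
\end{proof}

Let $\mathcal W$ be the set of walks $\mathsf x=(x_0,\dots,x_n)$ in the network $a$ with $x_0\neq x_n$ whose interior avoids $x_0$ and $x_n$. Let $r(\mathsf x)$ be the number of distinct interior sites, and set
\[
a(\mathsf x):=\frac{\prod_{i=1}^na(x_{i-1},x_i)}{\prod_{i=1}^{n-1}\sum_ua(x_i,u)} .
\]
Then $a^A(x,y)$ is the sum of $a(\mathsf x)$ over the walks from $x$ to $y$ whose interior avoids $A$.

\begin{lemma}\label{walks}
For $\vartheta:=(1-1/L)^{1/2}$, we have $\sum_{\mathsf x\in\mathcal W}a(\mathsf x)\vartheta^{r(\mathsf x)}\ell(x_0,x_n)^2\leq CL^9\cE_a(f)$.
\end{lemma}

\begin{proof}
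Applying Lemma \ref{moving}(c) and Cauchy--Schwarz to a self-avoiding subpath, we get
\[
\ell(x_0,x_n)^2\leq4L^6(r(\mathsf x)+1)\sum_{i=1}^n\ell(x_{i-1},x_i)^2 .
\]
Let $A'$ contain each site independently with probability $1-\vartheta\geq1/(2L)$. Then $(1-\vartheta)^2\vartheta^{r(\mathsf x)}$ is the probability that $\mathsf x$ meets $A'$ exactly in its two endpoints.

Cut such a walk at a step $(x_{i-1},x_i)=(u,v)$. Then $a(\mathsf x)$ equals $a(u,v)$ times the probability that two independent discrete-time random walks on the network, started at $u$ and $v$ and stopped in $A'$, follow the two pieces. Let $r_u$ and $r_v$ be the numbers of distinct sites which these walks visit before $A'$. The sum in the lemma is thus at most
\[
4L^6(2L)^2\sum_{u\neq v}a(u,v)\ell(u,v)^2\,E[1+r_u+r_v].
\]
Since $A'$ is independent of the walks, $r_u\geq i$ has probability at most $\vartheta^i$. So the expectation is at most $1+4L$.
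\end{proof}

\begin{proof}[Proof of Proposition \ref{functional}]
Let $A:=V\setminus S_1$. By \eqref{trace}, $\gamma(a^A,1)\geq\gamma(a,1)\geq\gamma(a,w)$. Lemmas \ref{pinning} and \ref{symmetric} give
\begin{equation}\label{afterpinning}
\Var_\pi(f)\leq\frac L{\gamma(a,w)}\,E\Big[\sum_{\{x,y\}\subseteq A}a^A(x,y)\,\tfrac12\big(f(\eta^{x,y})-f(\eta)\big)^2\Big].
\end{equation}
Given $\eta$, the sites belong to $A$ independently, each with probability at least $1/L$. So the interior of a walk $\mathsf x$ avoids $A$ with conditional probability at most $\vartheta^{2r(\mathsf x)}$. Since $\frac12\|f^{x,y}-f\|^2\leq L\ell(x,y)^2$, Lemma \ref{walks} gives the first claim.

For the entropy, let $j:=k-|S_1|$, and note that $j\leq|A|/2$. We obtain \eqref{afterpinning} for $\Ent_\pi(f^2)$, with an additional factor $C\log(N/j)\ind\{j\geq1\}$ inside the expectation. Given $\eta$, the variable $j$ dominates a binomial with parameters $k$ and $1/L$, so $E[k/(j+1)\mid\eta]\leq L$. Using $\log^2t\leq t$ for $t\geq1$, we get
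\[
E\big[\log^2(N/j)\ind\{j\geq1\}\,\big|\,\eta\big]\leq2\log^2(N/k)+4L .
\]
We separate the additional factor by Cauchy--Schwarz, conditionally on $\eta$. This replaces $\vartheta^{2r(\mathsf x)}$ by $\vartheta^{r(\mathsf x)}$, and Lemma \ref{walks} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
We may assume $L\geq2$. Proposition \ref{functional} with $a=c$ gives the lower bound on $\lambda_k$. The rates are $L$-elliptic and $\gamma_k\leq L^2\lambda_1$, so Section \ref{sec:upper} gives the upper bound.

For the mixing time, we may assume $k\leq N/2$, because the gap of a single hole is at least $\lambda_1/L^2$. By \cite{DSC}, an inequality $\Ent_\pi(f^2)\leq A\,\cE(f)$ implies $\tmix\leq CA\log\log(4/\min\pi)$. Since $\min\pi\geq(2L)^{-N}$, the claim follows from Proposition \ref{functional}.
\end{proof}

\section{Lower bound on the spectral gap}\label{sec:lower}

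We return to the normalization \eqref{fermi}. In this section, $C$ denotes quantities which are at most $e^{C(K)(1+M)}$ and may change from line to line.

\subsection{Road map for the proof}

For unbounded potentials, a deep valley which happens to be filled is almost impassable, although an empty one is easy to cross. The estimates for moving a particle therefore have to be averaged over the heavier sites. We proceed in three steps.
\begin{itemize}
\item We split $V$ into a band $B$ of comparable weights, a set $P$ of light sites and a set $H$ of heavy sites. Proposition \ref{octopus}, applied once to holes and once to particles, eliminates $H$ and $P$. Hence the band relaxes at rate $\gamma_k/C$, whatever the configuration outside of it.
\item We freeze $H$ and reveal $P$ in order of increasing weight, in the spirit of the martingale method \cite{LuYau}. A particle is carried to the band along the successive weight records of a path, and these sites are not yet revealed. This requires room in the band, so some particles may have to stay frozen, see Proposition \ref{oneside}.
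\item We alternate between this partial resampling and its counterpart for holes. A coupling shows that the alternation is a strict contraction, see Proposition \ref{angle}.
\end{itemize}

\subsection{Relaxation inside the band}

Set $z_0:=3K^{64}$, $\varepsilon:=1/(400z_0^2)$ and $\Lambda:=e^{(1+M)/\varepsilon}\geq K^{64}$. We define the \textbf{band}, the \textbf{particle side} and the \textbf{hole side} by
\[
B:=\{x\colon\chi_x\geq\chi_*/\Lambda\},\qquad P:=\{x\notin B\colon w_x<1\},\qquad H:=\{x\notin B\colon w_x>1\}.
\]
These sets partition $V$. All sites of $P$ are lighter, and all sites of $H$ are heavier, than all sites of $B$. We write $w(P):=\sum_{x\in P}w_x$, and similarly for $\chi_x$. Markov's inequality and the bound $w_x\leq4\chi_x$ on $P$ give
\begin{equation}\label{small}
\chi(P\cup H)\leq\varepsilon\chi,\qquad w(P)\leq4\varepsilon\chi,\qquad w_x<1/\Lambda\ \text{ for }x\in P .
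\end{equation}
By the last bound, no edge joins $P$ and $H$.

By particle--hole symmetry, we may assume that $\min w\leq1$, and that $P\neq\emptyset$ whenever $H\neq\emptyset$. If $\max w>1$, then $\chi_*\geq1/(4K)$ as in the proof of \eqref{nondegenerate}, so that
\begin{equation}\label{bandweights}
(4K\Lambda)^{-1}\leq w_b\leq4K\Lambda\quad\text{for all }b\in B .
\end{equation}
If $\max w\leq1$, then $\chi_b\leq w_b\leq4\chi_b$. In both cases, the weights on $B$ and their ratios are at most $C$.

Fix $f\colon\Omega_k\to\mathbb R$. Let $\bar f$ be its conditional expectation given $\eta\setminus B$, and set $U:=B\cup P$.

\begin{lemma}\label{band}
We have $\cE_{\hat c^U}(f)\leq C\cE(f)$ and $\|f-\bar f\|^2\leq C\cE(f)/\gamma_k$. Every edge of $\hat c^U$ which touches $P$ is an edge of $c$.
\end{lemma}

\begin{proof}
Let $a$ be the part of $\hat c$ on the edges which touch $H$. It is a network on $B\cup H$, so $\hat c^U=\hat c|_U+a^B$. This gives the last claim. We apply Lemma \ref{moving}(a) to the holes, for which the sites of $H$ are the lightest. Since $w_xw_y\hat c(x,y)\leq c(x,y)$, we get
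\[
\sum_{\{x,y\}}a^B(x,y)\,w_xw_y\ell(x,y)^2\leq\sum_{\{x,y\}}a(x,y)\,w_xw_y\ell(x,y)^2\leq\cE(f).
\]
If $H\neq\emptyset$, then \eqref{bandweights} holds. Together with $\hat c\leq c$, this proves the first claim.

Lemma \ref{moving}(a) for the particles gives $\cE_{\hat c^B}(f)\leq\cE_{\hat c^U}(f)$. As $w_b\leq C\chi_b$ on $B$, we have $\gamma(\hat c^B,w)\geq\gamma_k/C$ by \eqref{trace}. The second claim follows from Proposition \ref{functional} on $B$, applied conditionally on $\eta\setminus B$.
\end{proof}

If $P=\emptyset$, then $B=V$, and Lemma \ref{band} is the lower bound in \eqref{maineq}. From now on, we assume $P\neq\emptyset$.

\subsection{The band as a reservoir}

Set $R:=\lceil\chi/8\rceil+7\geq 8$ and $\delta:=4z_0^2/\chi$. By \eqref{small},
\begin{equation}\label{smallness}
\delta\,w(P)\leq\frac14\qquad\text{and}\qquad e^{z_0w(P)}\leq2^{R/8}.
\end{equation}
The number of particles which we allow in the band is
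\[
T:=k\ \text{ if }H=\emptyset,\qquad T:=k-|H|+R\ \text{ if }H\neq\emptyset .
\]
Let $e_j$ be the $j^{\text{th}}$ elementary symmetric polynomial in $(w_b)_{b\in B}$. Define $\theta(0):=0$ and $\theta(j):=e_{j-1}/e_j$.

\begin{lemma}\label{fugacity}
We have $T<|B|$. For $1\leq j\leq T$, we have $\theta(j)\leq z_0$ and $0\leq\theta(j)-\theta(j-1)\leq\delta$.
\end{lemma}

\begin{proof}
Let $n(z):=\sum_{b\in B}zw_b/(1+zw_b)<|B|$. We first show that $T\leq n(z_0)$. By \eqref{fermi} and \eqref{small}, $k-|H|\leq n(1)+2\varepsilon\chi$. Moreover,
\[
n(z_0)-n(1)\geq(1-1/z_0)\,\chi(B)\geq\chi/2 .
\]
This settles the case $H=\emptyset$.

If $H\neq\emptyset$, a path from $H$ to $P$ contains a site with weight in $(K^{-i},K^{1-i}]$ for each $1\leq i\leq64$. These sites lie in $B$, and each of them contributes at least $1/4$ to $n(z_0)-n(1)$. Averaging the two lower bounds, we get $n(z_0)-n(1)\geq\chi/4+8\geq R+2\varepsilon\chi$, as required.

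Let $z(\cdot)$ be the inverse function of $n$. We apply (F2) to Bernoulli variables with odds $z(j)w_b$, whose sum has mean $j$. This gives $\theta(j)\leq z(j)\leq\theta(j+1)$ for $0\leq j\leq T$. In particular, $\theta$ is increasing and $\theta(j)\leq z(T)\leq z_0$. On $[0,z_0]$, we have $n'\geq\chi(B)/z_0^2\geq2/\delta$. Hence $\theta(j)-\theta(j-1)\leq z(j)-z((j-2)_+)\leq\delta$.
\end{proof}

\begin{lemma}\label{reservoir}
Let $Y\subseteq P$ and $m\leq T$. Under $\pi_{B\cup Y,m}$, set $\xi:=\eta\cap Y$ and $\Theta:=\theta(m-|\xi|)$.
\begin{itemize}
\item[(a)] Given $\xi\setminus\{y\}$, a site $y\in Y$ is occupied with probability at most $z_0w_y$.
\item[(b)] If $m\geq1$, the law of $\xi$ under $\pi_{B\cup Y,m-1}$ has density $\Theta/E[\Theta]$ with respect to its law under $\pi_{B\cup Y,m}$.
\item[(c)] We have $\Var(|\xi|)\leq w(P)E[\Theta]$ and $\Var(\Theta)\leq\delta^2w(P)E[\Theta]$.
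\end{itemize}
\end{lemma}

\begin{proof}
The law of $\xi$ is proportional to $w^\xi e_{m-|\xi|}$, which gives (b). Adding a site $y$ to $\xi$ multiplies its probability by $w_y\Theta$. This gives (a), as well as $E[|\xi|]\leq w(P)E[\Theta]$. Finally, $\Var(|\xi|)\leq E[|\xi|]$ by \eqref{cov}, and $\Theta$ is a $\delta$-Lipschitz function of $|\xi|$.
\end{proof}

\subsection{Relaxation of the particle side}

Label the sites of $P$ by $1,\dots,s$ in order of increasing weight, breaking ties arbitrarily. For $1\leq x\leq s+1$, let $\cF_x$ be generated by the configuration on $H\cup\{1,\dots,x-1\}$. Let $m_x$ be the number of particles in $B\cup\{x,\dots,s\}$. It is $\cF_x$-measurable and non-increasing in $x$. Let $\tau$ be the first $x\leq s$ with $m_x\leq T$, and $\tau:=s+1$ if there is none. We define the orthogonal projection
\[
\Pi f:=\pi(f\mid\cF_\tau).
\]

\begin{proposition}\label{oneside}
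We have $\|f-\Pi f\|^2\leq C\cE(f)/\gamma_k$.
\end{proposition}

We first choose a route from every site of $P$ to the band. The routes depend on $f$. For $b\in B$, let $f_b$ be the conditional expectation of $f$ given $\eta\setminus B$ and $\eta(b)$, and set $v(b):=\|f_b-\bar f\|/\sqrt{\chi_b}$. For $x\in U$, define
\[
g(x):=\min\Big\{\sum_{i=1}^n\ell(y_{i-1},y_i)+v(y_n)\Big\},
\]
where the minimum is over all paths $x=y_0,\dots,y_n$ in the network $\hat c^U$ with $n\geq0$ and $y_n\in B$.

\begin{lemma}\label{routes}
We have $\sum_{x\in P}w_xg(x)^2\leq C\cE(f)/\gamma_k$. Moreover, for each $x\in P$ there are sites $x=x_0<\dots<x_r$ in $P$ and $b\in B$ such that $w_{x_i}\leq Kw_{x_{i-1}}$ for $1\leq i\leq r$, and
\begin{equation}\label{route}
\sum_{i=1}^r\ell_{\bar f}(x_{i-1},x_i)+\ell_{\bar f}(x_r,b)\leq Cg(x).
\end{equation}
\end{lemma}

\begin{proof}
Given $\eta\setminus B$, the function $f_b-\bar f$ is affine in $\eta(b)$ and centered. So by Cauchy--Schwarz and \eqref{linear},
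\[
\sum_b\|f_b-\bar f\|^2=\Big\langle f-\bar f,\sum_b(f_b-\bar f)\Big\rangle_\pi\leq\|f-\bar f\|\Big(2\sum_b\|f_b-\bar f\|^2\Big)^{1/2}.
\]
Hence $\sum_b\chi_bv(b)^2\leq2\|f-\bar f\|^2$.

Along the edges of $\hat c^U$, we have $|g(x)-g(y)|\leq\ell(x,y)$. By \eqref{trace}, there is a number $t$ with $\sum_{x\in U}\chi_x(g(x)-t)^2\leq\cE_{\hat c^U}(f)/\gamma_k$. Since $0\leq g\leq v$ on $B$ and $\chi(P)\leq\chi(B)$,
\[
\sum_{x\in P}\chi_xg(x)^2\leq2\sum_{x\in P}\chi_x(g(x)-t)^2+2\chi(B)t^2\leq\frac{4\cE_{\hat c^U}(f)}{\gamma_k}+4\sum_{b\in B}\chi_bv(b)^2 .
\]
The first claim now follows from Lemma \ref{band} and $w_x\leq4\chi_x$.

Take a self-avoiding path which attains $g(x)$, and let $b_1,\dots,b_j=b$ be its sites in $B$. Let $x_0<\dots<x_r$ be the successive records of the label along the path before $b_1$. Between two consecutive terms of $x_0,\dots,x_r,b_1,\dots,b_j$, the path only visits sites which are at most as heavy as both terms. By Lemma \ref{moving}(b), this sequence is not longer than the path.

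The predecessor of $x_i$ on the path lies in $P$ and is at most as heavy as $x_{i-1}$. By the last claim of Lemma \ref{band}, $w_{x_i}\leq Kw_{x_{i-1}}$, and likewise $w_{b_1}\leq Kw_{x_r}$. So the weights of $x_r,b_1,\dots,b_j$ are within a factor $C$ of each other, and Lemma \ref{moving}(c) gives
\[
\sum_{i=1}^r\ell(x_{i-1},x_i)+\ell(x_r,b)+v(b)\leq Cg(x).
\]
By Jensen's inequality, $\ell_{\bar f}(x_{i-1},x_i)\leq\ell(x_{i-1},x_i)$ and $\ell_{f_b}(x_r,b)\leq\ell(x_r,b)$. Finally, \eqref{length} gives
\[
\ell_{f_b-\bar f}(x_r,b)\leq\big(w_{x_r}^{-1/2}+w_b^{-1/2}\big)\|f_b-\bar f\|\leq Cv(b).
\]
As the length is a seminorm in the function, \eqref{route} follows.
\end{proof}

Fix $x\in P$. We call an atom $h$ of $\cF_x$ \textbf{admissible} if $m:=m_x$ satisfies $1\leq m\leq T$ on $h$. On such an atom, we view $\bar f$ as a function of $\eta\cap\{x,\dots,s\}$. Since $T<|B|$, it is defined on all sets with at most $m$ elements. For $|\zeta|<m$ and $y\notin\zeta$, let
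\[
\nabla_y\bar f(\zeta):=\bar f(\zeta+y)-\bar f(\zeta).
\]
Set $u_h:=\pi(x\in\eta\mid h)$ and $Y:=\{x+1,\dots,s\}$. Let $\pi_h^0$ and $\pi_h^1$ be the laws of $\xi=\eta\cap Y$ given $h$ and $\eta(x)=0$, respectively $\eta(x)=1$. These are the laws in Lemma \ref{reservoir} with $m$ and $m-1$ particles.

\begin{lemma}\label{transport}
For all $x\in P$, we have
\[
I_x:=\sum_{h\text{ admissible}}\pi(h)\,u_h\,\big(\pi_h^1(\nabla_x\bar f)\big)^2\leq Cw_xg(x)^2 .
\]
\end{lemma}

\begin{proof}
Take $x_0,\dots,x_r$ and $b$ from Lemma \ref{routes}. For $\xi\subseteq Y$, let $\xi^i$ be obtained by moving the contents of $x_1,\dots,x_i$ to $x_0,\dots,x_{i-1}$, which leaves $x_i$ vacant. Set $\zeta^i:=\xi^{i-1}\setminus\{x_i\}$. Whether or not $x_i\in\xi$, we have
\[
\nabla_{x_{i-1}}\bar f(\xi^{i-1})-\nabla_{x_i}\bar f(\xi^i)=\bar f(\zeta^i+x_{i-1})-\bar f(\zeta^i+x_i)=:\varphi_i(\zeta^i).
\]
With $\zeta^{r+1}:=\xi^r$ and $\varphi_{r+1}:=\nabla_{x_r}\bar f$, this telescopes to
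\begin{equation}\label{telescope}
\nabla_x\bar f(\xi)=\sum_{i=1}^{r+1}\varphi_i(\zeta^i).
\end{equation}

Next, we bound the change of measure. Let $\Gamma(\xi):=\prod_{i=1}^r(w_{x_i}/w_{x_{i-1}})^{\xi(x_i)}$. The weights increase along the route and stay below $1$. So Lemma \ref{reservoir}(a) gives
\begin{equation}\label{Gamma}
\pi_h^1(\Gamma)\leq\prod_{i=1}^r\Big(1+z_0w_{x_i}\Big(\frac{w_{x_i}}{w_{x_{i-1}}}-1\Big)\Big)\leq\exp\Big(Kz_0\sum_{i=1}^r(w_{x_i}-w_{x_{i-1}})\Big)\leq e^{Kz_0}.
\end{equation}
For $\zeta\subseteq\{x,\dots,s\}$ with $|\zeta|<m$, let $\varpi_h(\zeta)$ be the multiple of $w^\zeta e_{m-1-|\zeta|}$ for which
\[
\pi\big(h,\ \eta\cap\{x,\dots,s\}=\zeta+y\big)=w_y\varpi_h(\zeta)\quad\text{whenever }y\notin\zeta .
\]
In particular, $\pi(h)u_h\pi_h^1(\xi)=w_x\varpi_h(\xi)$. We have $\varpi_h(\xi)\leq\Gamma(\xi)\varpi_h(\xi^i)$ for all $i$. By Lemma \ref{fugacity}, adding a site multiplies $\varpi_h$ by at most $z_0$. Hence $\varpi_h(\xi)\leq z_0\Gamma(\xi)\varpi_h(\zeta^i)$ for $1\leq i\leq r+1$. Each map $\xi\mapsto\zeta^i$ is at most two-to-one, so Cauchy--Schwarz and \eqref{Gamma} yield
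\begin{align*}
\pi(h)u_h\big(\pi_h^1(\varphi_i(\zeta^i))\big)^2&\leq\pi_h^1(\Gamma)\,w_x\sum_\xi\frac{\varpi_h(\xi)}{\Gamma(\xi)}\varphi_i(\zeta^i)^2\\
&\leq2z_0e^{Kz_0}w_x\sum_\zeta\varpi_h(\zeta)\varphi_i(\zeta)^2 .
\end{align*}
The last sum is over the sets $\zeta$ which avoid $x_{i-1}$ and, for $i\leq r$, also $x_i$.

For $i\leq r$, summing it over $h$ gives at most $\ell_{\bar f}(x_{i-1},x_i)^2$. For $i=r+1$, the configuration $\zeta+x_r$ leaves $j\leq T-1$ particles in the band. By (F1),
\[
\pi_{B,j}(b\in\eta)\leq\pi_{B,j+1}(b\in\eta)=w_b\,\theta(j+1)\,\pi_{B,j}(b\notin\eta),
\]
so $b$ is vacant with probability at least $1/(1+z_0w_b)$. When $b$ is vacant, moving the particle from $x_r$ to $b$ changes $\bar f$ by $-\varphi_{r+1}(\zeta)$. The sum over $h$ is therefore at most $(1+z_0w_b)\ell_{\bar f}(x_r,b)^2$. We conclude by \eqref{telescope}, Minkowski's inequality and \eqref{route}.
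\end{proof}

\begin{proof}[Proof of Proposition \ref{oneside}]
We have $\bar f=\pi(f\mid\cF_{s+1})$ and $\{\tau\leq x\}=\{m_x\leq T\}$ for $x\in P$. Atoms with $m_x=0$ have no martingale increment at $x$. By orthogonality of the increments,
\begin{equation}\label{martingale}
\|\bar f-\Pi f\|^2=\sum_{x\in P}\ \sum_{h\text{ admissible}}\pi(h)\,u_h(1-u_h)\Big(\pi_h^1(\bar f(\cdot+x))-\pi_h^0(\bar f)\Big)^2 .
\end{equation}
By Lemma \ref{reservoir}(b), the difference in the large brackets equals
\[
\pi_h^1(\nabla_x\bar f)+J_h,\qquad J_h:=\frac{\Cov_{\pi_h^0}(\bar f,\Theta)}{\pi_h^0(\Theta)} .
\]
Note that $u_h=(1-u_h)w_x\pi_h^0(\Theta)$. Cauchy--Schwarz and Lemma \ref{reservoir}(c) give
\[
u_h(1-u_h)J_h^2\leq w_x\delta^2w(P)(1-u_h)^2\Var_{\pi_h^0}(\bar f)\leq w_x\delta^2w(P)\Var_\pi(\bar f\mid h).
\]
Since $\Pi f$ is constant on admissible atoms, $\sum_h\pi(h)\Var_\pi(\bar f\mid h)\leq\|\bar f-\Pi f\|^2$ for each $x$. Thus \eqref{martingale} implies
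\[
\|\bar f-\Pi f\|^2\leq2\sum_{x\in P}I_x+2\big(\delta\,w(P)\big)^2\|\bar f-\Pi f\|^2 .
\]
By \eqref{smallness}, the last term can be absorbed into the left-hand side. Lemmas \ref{transport}, \ref{routes} and \ref{band} finish the proof.
\end{proof}

If $H=\emptyset$, then $\tau=1$ and $\Pi f=\pi(f)$. In this case, Proposition \ref{oneside} is the lower bound in \eqref{maineq}.

\subsection{Combining the two sides}

Suppose now that $P$ and $H$ are both non-empty. The setting is then invariant under particle--hole symmetry. Let $\Pi'$ be the projection which corresponds to $\Pi$ for the holes. It also satisfies Proposition \ref{oneside}.

\begin{proposition}\label{angle}
If $\pi(f)=0$, then $\|\Pi'\Pi f\|\leq\frac12\|f\|$.
\end{proposition}

\begin{proof}
We combine a Hamming distance with a Lyapunov function, as in weak Harris theorems \cite{HMS}. Let $a(\eta)$ be the number of particles in $P$, and $a'(\eta)$ the number of holes in $H$. Set $\Phi(j):=2^{j-R/2}\ind\{j>R\}$ and
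\begin{align*}
d(\eta_1,\eta_2)&:=|(\eta_1\triangle\eta_2)\cap H|+\Phi(a'(\eta_1))+\Phi(a'(\eta_2)),\\
d'(\eta_1,\eta_2)&:=|(\eta_1\triangle\eta_2)\cap P|+\Phi(a(\eta_1))+\Phi(a(\eta_2)).
\end{align*}
Since $m_1=k-|H|+a'$, we have $m_1-T=a'-R$. In particular, $\tau=1$ if $a'\leq R$. So configurations with $d=0$ lie in the same atom of $\cF_\tau$.

Let $\tilde\eta$ be a sample of $\pi$ conditioned on the atom of $\cF_\tau$ which contains $\eta$. It has at most $(a'(\eta)-R)_+$ particles in $\{1,\dots,\tau-1\}$. For the other sites of $P$, we use Lemma \ref{reservoir}(a) and \eqref{smallness}. This gives $E[2^{a(\tilde\eta)}]\leq2^{(a'(\eta)-R)_++R/8}$, and hence
\begin{equation}\label{drift}
E[a(\tilde\eta)]\leq(a'(\eta)-R)_++\frac R8,\qquad E[\Phi(a(\tilde\eta))]\leq2^{(a'(\eta)-R)_+-3R/8}.
\end{equation}

We claim that whenever $d(\eta_1,\eta_2)>0$, there is a coupling with
\begin{equation}\label{contraction}
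E[d'(\tilde\eta_1,\tilde\eta_2)]\leq\tfrac12\,d(\eta_1,\eta_2).
\end{equation}
Let $t:=\max(a'(\eta_1),a'(\eta_2))-R$, and recall that $R\geq8$. If $t\geq1$, then by \eqref{drift} every coupling satisfies
\[
E[d'(\tilde\eta_1,\tilde\eta_2)]\leq2\Big(t+\frac R8+2^{t-3R/8}\Big)\leq2^{t+R/2-1}\leq\tfrac12\,d(\eta_1,\eta_2).
\]

If $t\leq0$, both samples are canonical on $U$ with at most $T$ particles. Their particle numbers differ by at most $d(\eta_1,\eta_2)$, and we couple them monotonically by (F1). By Lemma \ref{reservoir}(b) and (c), changing the number of particles by one changes the mean of $a$ by
\[
\frac{|\Cov(|\xi|,\Theta)|}{E[\Theta]}\leq\delta\,w(P)\leq\frac14 .
\]
So the first term of $d'$ has mean at most $d(\eta_1,\eta_2)/4$. By \eqref{drift}, the other two terms contribute at most $2\cdot2^{-3}\leq d(\eta_1,\eta_2)/4$. This proves \eqref{contraction}.

Let $[F]_d$ be the smallest constant such that $|F(\eta_1)-F(\eta_2)|\leq[F]_d\,d(\eta_1,\eta_2)$ for all $\eta_1,\eta_2$. It is finite on the range of $\Pi$. By \eqref{contraction} and its counterpart for holes,
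\[
[\Pi\Pi'F]_d\leq\tfrac12[\Pi'F]_{d'}\leq\tfrac14[F]_d .
\]
A non-constant eigenfunction of the self-adjoint operator $\Pi\Pi'\Pi$ with a positive eigenvalue lies in the range of $\Pi$. So it has $0<[F]_d<\infty$, and the eigenvalue is at most $1/4$. Since $\|\Pi'\Pi f\|^2=\langle f,\Pi\Pi'\Pi f\rangle_\pi$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In \eqref{maineq}, only the lower bound for non-empty $P$ and $H$ is left. Let $\pi(f)=0$. By Proposition \ref{angle},
\[
\|f\|\leq\|f-\Pi'f\|+\|\Pi'(f-\Pi f)\|+\|\Pi'\Pi f\|\leq\|f-\Pi'f\|+\|f-\Pi f\|+\tfrac12\|f\| .
\]
Proposition \ref{oneside}, for particles and for holes, gives $\|f\|^2\leq C\cE(f)/\gamma_k$. This proves \eqref{maineq}. The statement on $\tmix$ follows from \eqref{relmix}, since $M\leq\log N$ and $\min\pi\geq2^{-N}K^{-N^2}$.
\end{proof}

\section{Mixing times in random environment}\label{sec:segment}

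In the setting of Theorem \ref{segment}, the rates are $K$-elliptic for a deterministic $K$. We have $w_x=e^{\mu-W(x)}$ with
\[
W(x):=\log\omega(x)+\sum_{y=1}^x\log\rho_y .
\]
Let $\phi:=|W-\mu|$. In this section, constants depend only on the law of $\omega(1)$. Both $\chi_x$ and $\hat c(x,x\pm1)$ are comparable to $e^{-\phi(x)}$. The next estimate is the usual critical depth bound, compare \cite{HolleyStroock}.

\begin{lemma}\label{depth}
We have $C^{-1}e^{\cH(\phi)}\leq1/\gamma_k\leq CN^2e^{\cH(\phi)}$. If $o$ is a minimizer of $\phi$, then also
\begin{equation}\label{hardy}
\frac1{\gamma_k}\leq C\max_{y}\sum_{x}\sum_{y'}e^{\phi(y')-\phi(x)},
\end{equation}
where the sums are over all $x$ and $y'$ with $x\leq y\leq y'\leq o$ or $o\leq y'\leq y\leq x$.
\end{lemma}

\begin{proof}
Let $x\leq y\leq z$ with $x<z$ attain $\cH(\phi)$. For the lower bound, cut an edge at $y$ which separates $x$ from $z$, and test with the indicator of one side. For the upper bound, Cauchy--Schwarz shows that $\chi_x(g(x)-g(o))^2$ is at most $CNe^{\cH(\phi)}$ times the $\hat c$-energy of $g$, and we sum over $x$. The bound \eqref{hardy} is the discrete Hardy inequality, applied on both sides of $o$, see \cite{Miclo}.
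\end{proof}

\begin{proof}[Proof of Theorem \ref{segment} (i)]
By Theorem \ref{main} and Lemma \ref{depth}, both $\log\tmix$ and $\log\trel$ equal $\cH(\phi)+\mathcal O(\log N)$. By the theorems of Donsker and Skorokhod, we may assume that $W(\lceil N\cdot\rceil\vee1)/(\sigma\sqrt N)$ converges uniformly to $\beta$, almost surely.

Since $1\leq k\leq N-1$, equation \eqref{fermi} gives $\min W-\log N\leq\mu\leq\max W+\log N$. So every limit point $b$ of $\mu/(\sigma\sqrt N)$ lies in $[\min\beta,\max\beta]$. Again by \eqref{fermi}, it satisfies
\[
\mathrm{Leb}\{\beta<b\}\leq\alpha\leq\mathrm{Leb}\{\beta\leq b\}.
\]
Hence $b=b_\alpha$. The claim follows because $\cH$ is positively homogeneous and continuous in the supremum norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{segment} (ii)]
By Hoeffding's inequality, there are $a,A>0$ such that with probability tending to one,
\begin{equation}\label{descent}
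W(y)-W(x)\leq-a(y-x)\quad\text{whenever }y-x\geq A\log N .
\end{equation}
We work on this event. Every unit interval then contains $\mathcal O(\log N)$ of the values $W(x)$. So \eqref{spread} gives $M=\mathcal O(\log\log N)$, and $\trel=N^{o(1)}/\gamma_k$ by Theorem \ref{main}.

Let $D:=\max_{x\leq y}(W(y)-W(x))$ be the largest ascent. We have $D/\log N\to1/\kappa$ in probability, see \cite{KD}, and the same holds for the largest ascent within the first or the last quarter of the segment.

For $x\leq y\leq z$, we have $\phi(y)-\phi(x)\leq D$ if $W(y)\geq\mu$, and $\phi(y)-\phi(z)\leq D$ otherwise. Thus $\cH(\phi)\leq D$, and every term in \eqref{hardy} is at most $e^D$. We now count the terms which matter. Since $o$ minimizes $\phi$ and $W$ has bounded increments, \eqref{descent} implies that, outside an interval of length $\mathcal O(\log N)$ around $o$, we have $\phi=W-\mu$ on the left of $o$ and $\phi=\mu-W$ on the right. Hence the terms in \eqref{hardy} are also at most $N^Ce^{-a|x-y'|}$. Those with $|x-y'|>\log^2N$ therefore sum to $o(1)$, and $1/\gamma_k\leq C\log^4(N)e^D$.

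For the lower bound, suppose that $k\leq N/2$ and let $z:=\lfloor N/3\rfloor$. Then $\mu\leq W(z)$ for large $N$, as otherwise \eqref{descent} and \eqref{fermi} would give $k\geq(2/3-o(1))N$. Let $x\leq y\leq N/4$ attain the largest ascent in the first quarter. Then $\mu\leq W(z)\leq W(x)\leq W(y)$, so $\cH(\phi)\geq W(y)-W(x)$. For $k>N/2$, we argue in the same way with the site $\lceil2N/3\rceil$ and the last quarter. Lemma \ref{depth} finishes the proof.
\end{proof}

\end{document}
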